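\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof for games of fixed rank]{Games of fixed rank: \\
A short proof of the approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kannan and Theobald that an
$\varepsilon$-approximate Nash equilibrium of a bimatrix game $(A,B)$
can be computed in time polynomial in the input length and in
$1/\varepsilon$ when $A+B$ has fixed rank $k$. The algorithm tests one
system of linear inequalities for each rounded combination of at most
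$k$ columns of $A+B$. Its analysis uses no quadratic programming, no
matrix factorization and no volume estimate. With a different rounding,
the same argument gives their relative approximation theorem for every
nonnegative matrix $A+B$ of fixed rank. We also give a direct count of
the equilibria in their games of rank~1.
\end{abstract}

\maketitle

\section{Introduction}

Every bimatrix game $(A,B)$ has an equilibrium in mixed strategies
\cite{nash}, but finding one is PPAD-complete \cite{cdt}. Zero-sum games,
on the other hand, are solved by linear programming. Kannan and Theobald
\cite{kt} interpolated between these cases by means of the \emph{rank} of
a game, which is the rank of $C := A+B$. Exact equilibria are now known
to be computable in polynomial time for rank~1 \cite{agmss} and to be
PPAD-hard to compute from rank~3 on \cite{mehta}. The main theorem of
\cite{kt} says that for every fixed rank there is nevertheless a fully
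polynomial approximation scheme.

The original proof applies Vavasis's approximation algorithm for
indefinite quadratic programs \cite{vavasis}, which factors the quadratic
form and searches a grid in the resulting coordinates. Garg, Jiang and
Mehta \cite{gjm} extended the schemes of \cite{kt} to polytopal
strategy sets.

The work closest to ours starts from the observation that the problem
becomes linear once the vector $C\overline{y}$ is approximately known for
some equilibrium $(\overline{x},\overline{y})$. What remains is to list
candidates for this vector. Alon, Lee, Shraibman and Vempala \cite{alsv}
obtain such a list from an algorithm which covers one convex body by
translates of another, and Alon, Lee and Shraibman \cite{als} study the
size and the enumeration of these covers in general. Barman \cite{barman}
obtains a list from an approximate Carath\'eodory theorem, proved by
random sampling. His scheme is designed for sparse $C$, and has
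$1/\varepsilon^2$ in the exponent of its running time. The exact
Carath\'eodory theorem was used earlier by Lipton, Markakis and Mehta
\cite{lmm}, to find equilibria of small support when both $A$ and $B$
have low rank.

\medskip

\noindent
{\bf Our contributions.}
We show that for fixed rank the list of candidates can simply be written
down. The vector $C\overline{y}$ is a combination of at most $k$ columns
of $C$ with weights in $[0,1]$, and it suffices to round these weights.
This gives a complete proof of the main theorem in about a page
(Section~\ref{se:absolute}). The reduction to linear programs is that of
\cite{alsv,als,barman}, and the use of Carath\'eodory's theorem follows
\cite{lmm,barman}. The simplification is that the construction and the
analysis of a cover are replaced by the rounding of $k$ numbers. We obtain
the full statement of \cite{kt}, but not the faster running time of
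\cite{alsv}, which for fixed $\varepsilon$ stays polynomial up to
logarithmic rank.

Rounding the same weights geometrically gives the relative approximation
theorem of \cite{kt} under a weaker hypothesis: the matrix $C$ has to be
nonnegative, but no nonnegative decomposition is needed
(Section~\ref{se:relative}).

For completeness, Section~\ref{se:count} gives a proof in a few lines of
the other result announced in the abstract of \cite{kt}, that games of
rank~1 can have arbitrarily many isolated equilibria. It is independent
of the rest of the paper.

\section{Preliminaries}

Let $A,B \in \Z^{m \times n}$ be the payoff matrices, let $C = A+B$, and
let $\mathcal{L}$ be the bit length of the game. We keep the notation of
\cite{kt}. The sets of mixed strategies are the standard simplices
$\mathcal{S}_1 \subset \R^m$ and $\mathcal{S}_2 \subset \R^n$, and a pair
$(x,y) \in \mathcal{S}_1 \times \mathcal{S}_2$ yields the payoffs $x^TAy$
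and $x^TBy$. For a matrix $X$ we write $X^{(i)}$ for its $i$-th row,
$X_{(j)}$ for its $j$-th column, and $|X|$ for the largest absolute value
of an entry; the last notation is also used for vectors. Inequalities
between vectors are meant entrywise, $\one$ is the all-ones vector, and
$e_i$ is the $i$-th unit vector.

\subsection{Exact and approximate equilibria}

Define the sum of the best response payoffs and the \emph{loss} by
\[
  s(x,y) \ = \ \max_i A^{(i)}y + \max_j x^TB_{(j)} \, , \qquad
  \ell(x,y) \ = \ s(x,y) - x^TCy \, .
\]
The loss is the sum of the amounts which the two players could gain by
deviating. Thus $\ell \ge 0$, and $(x,y)$ is a \emph{Nash equilibrium}
exactly when $\ell(x,y) = 0$. This formulation goes back to Mangasarian
and Stone \cite{ms}.

\begin{definition}[\cite{kt}]
A pair $(x,y)$ of mixed strategies is an
\emph{$\varepsilon$-approximate equilibrium} if
$\ell(x,y) \le \varepsilon |C|$. It is a \emph{relatively approximate
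equilibrium with ratio $\rho$} if $\ell(x,y) \le \rho \, s(x,y)$.
\end{definition}

\subsection{The results we use}

We rely on two classical theorems. First, every bimatrix game has a Nash
equilibrium \cite{nash}. Second, given a system of linear inequalities
with rational coefficients, one can find a solution, or decide that there
is none, in time polynomial in the bit length of the system
\cite{khachiyan}.

\section{Many equilibria in games of rank 1} \label{se:count}

A game is \emph{non-degenerate} if no mixed strategy has more pure best
responses than it has nonzero entries.

\begin{thm}[{\cite[Theorem~3.3 and Corollary~3.8]{kt}}]
For every $d \ge 1$ there is a non-degenerate $d \times d$-game of rank~1
with exactly $2d-1$ Nash equilibria.
\end{thm}

We use the game of \cite{kt}, but replace the enumeration of the vertices
of its best response polyhedra by completing a square.

\begin{proof}
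Let $a_{ij} = 2ij - i^2 + j^2$ and $B = A^T$. Then $C = (4ij)_{i,j}$ has
rank~1. If $y$ is a mixed strategy with mean $\mu = \sum_j j y_j$, then
\[
  A^{(i)}y \ = \ -(i-\mu)^2 + \mu^2 + \sum_j j^2 y_j \, .
\]
So the pure best responses to $y$ are the integers nearest to $\mu$, and
by symmetry the same rule holds for the other player. There are at most
two such integers, and only one if $y$ is pure. Hence the game is
non-degenerate, and the $2d-1$ pairs
\[
  x = y = e_i \quad (1 \le i \le d), \qquad
  x = y = \tfrac12 (e_i + e_{i+1}) \quad (1 \le i < d)
\]
are equilibria. There are no others. If one strategy of an equilibrium is
pure, then the other one equals it. If neither is pure, then both means
are half-integers, and each strategy is supported on the two integers
next to the mean of the other. This forces a pair of the second kind.
\end{proof}

With a different construction, von Stengel \cite{stengel} obtained
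$2^d-1$ equilibria in rank~1.

\section{Approximation by rounding}

\subsection{$\varepsilon$-approximate equilibria} \label{se:absolute}

The main theorem is the following.

\begin{thm}[{\cite[Theorem~4.1]{kt}}] \label{th:main}
Fix $k \ge 1$. Given $\varepsilon > 0$ and a game $(A,B)$ of rank at most
$k$, one can compute an $\varepsilon$-approximate equilibrium in time
$\mathrm{poly}(\mathcal{L},1/\varepsilon)$.
\end{thm}

For $u,v \in \Q^m$, consider the following conditions on $(x,y)$:
\[
  \LP(u,v): \qquad
  (x,y) \in \mathcal{S}_1 \times \mathcal{S}_2 \, , \qquad
  Cy \ \ge \ u \, , \qquad
  s(x,y) \ \le \ x^Tv \, .
\]
This is a linear system, because the last condition says that
$A^{(i)}y + x^TB_{(j)} \le x^Tv$ for all $i$ and $j$.

\begin{lemma} \label{le:lp}
Every solution of $\LP(u,v)$ satisfies $\ell(x,y) \le x^T(v-u)$. Every
Nash equilibrium $(\overline{x},\overline{y})$ with
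$u \le C\overline{y} \le v$ is a solution.
\end{lemma}

\begin{proof}
A solution has $s(x,y) \le x^Tv$ and $x^TCy \ge x^Tu$; subtract.
For the equilibrium, $s(\overline{x},\overline{y}) =
\overline{x}^TC\overline{y} \le \overline{x}^Tv$.
\end{proof}

The second lemma is a form of Carath\'eodory's theorem. We include the
usual proof.

\begin{lemma} \label{le:cara}
For every $y \in \mathcal{S}_2$ there is a $p \in [0,1]^n$ with $Cp = Cy$
such that the columns $C_{(j)}$ with $p_j \neq 0$ are linearly
independent. In particular, $p$ has at most $\operatorname{rank} C$
nonzero entries.
\end{lemma}

\begin{proof}
Among the vectors $p \ge 0$ with $Cp = Cy$ and $\one^Tp \le 1$, of which
$y$ is one, choose one of smallest support. Suppose that $Cz = 0$ for some
$z \neq 0$ whose support lies in that of $p$. Changing the sign of $z$ if
necessary, we have $\one^Tz \ge 0$, so $z$ has a positive entry. For
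$t = \min\{p_j/z_j : z_j > 0\}$, the vector $p - tz$ satisfies the same
conditions and has smaller support, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $N = \lceil 2k/\varepsilon \rceil$ and $\delta = k|C|/N$. The
algorithm runs through all
$q \in \{0,\frac1N,\frac2N,\ldots,1\}^n$ with at most $k$ nonzero
entries, tests
\begin{equation} \label{eq:system}
  \LP(Cq - \delta\one, \; Cq + \delta\one) \, ,
\end{equation}
and outputs the first solution it finds. There are at most $(nN+1)^k$
systems, each of bit length polynomial in $\mathcal{L}$ and $\log N$,
which gives the running time. By Lemma~\ref{le:lp}, any output has loss
at most $2\delta \le \varepsilon|C|$.

To see that there is an output, take a Nash equilibrium
$(\overline{x},\overline{y})$ and write $C\overline{y} = Cp$ as in
Lemma~\ref{le:cara}. Round each entry of $p$ down to a multiple of $1/N$.
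The resulting vector $q$ is on the list. It differs from $p$ in at most
$k$ entries, in each by less than $1/N$, so
\[
  |C\overline{y} - Cq| \ = \ |C(p-q)| \ \le \ k|C|/N \ = \ \delta \, .
\]
By Lemma~\ref{le:lp}, the equilibrium solves~\eqref{eq:system} for this $q$.
\end{proof}

\begin{rem}
In contrast to \cite{lmm}, the sparse vector $p$ is never played. It
only serves to name the vector $C\overline{y}$, and the strategies
returned by the linear system may have full support. For example, if
$A = -B$ is the identity matrix, then $p = 0$ and $\delta = 0$, and the
algorithm returns the exact equilibrium, in which both strategies are
uniform.
\end{rem}

\subsection{Relative approximation for a nonnegative matrix}
\label{se:relative}

In \cite[Theorem~4.5]{kt}, the ratio $1 - (1+\varepsilon)^{-2}$ is
obtained when $C$ is given as a sum of a fixed number of nonnegative
matrices of rank~1. The next theorem contains that statement. The idea of
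a geometric grid comes from \cite{kt}; we place the grid on the weights of
the columns rather than on the factors of a decomposition.

\begin{thm} \label{th:relative}
Fix $k \ge 1$. Given $\varepsilon > 0$ and a game $(A,B)$ of rank at most
$k$ in which $C$ has nonnegative entries, one can compute a relatively
approximate equilibrium with ratio $1 - (1+\varepsilon)^{-1}$ in time
$\mathrm{poly}(\mathcal{L},1/\log(1+\varepsilon))$.
\end{thm}

A geometric grid needs a positive lower end, which the standard bound on
the size of basic solutions provides. Set $M = \max\{1,2|A|,|C|\}$ and
$K = 2n\lceil \log_2(nM) \rceil$, and note that $K$ is polynomial in
$\mathcal{L}$.

\begin{lemma} \label{le:size}
There are a Nash equilibrium $(\overline{x},\overline{y})$ and a vector
$p$ with $Cp = C\overline{y}$ which has at most $\operatorname{rank} C$
nonzero entries, all in $[2^{-K},1]$.
\end{lemma}

\begin{proof}
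Take an equilibrium $(\overline{x},y')$ whose strategies have supports
$I$ and $J$. The polytope
\[
  \{ y \in \mathcal{S}_2 \, : \, y_j = 0 \text{ for } j \notin J, \;
  A^{(i)}y \ge A^{(h)}y \text{ for } i \in I, \, 1 \le h \le m \}
\]
contains $y'$, and each of its points forms an equilibrium with
$\overline{x}$. Let $\overline{y}$ be a vertex, and apply
Lemma~\ref{le:cara} to it to obtain $p$.

By Cramer's rule, the solution of a nonsingular integer system with at
most $n$ unknowns and coefficient matrix bounded by $M$ has a common
denominator of at most $(nM)^n$. The vertex $\overline{y}$ solves such a
system, so $D\overline{y}$ is integral for some positive integer
$D \le (nM)^n$. The nonzero entries of $Dp$ also solve such a system,
consisting of suitable rows of $C(Dp) = C(D\overline{y})$, because the
corresponding columns are independent. Hence each nonzero entry of $p$ is
at least $(nM)^{-2n} \ge 2^{-K}$.
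\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relative}]
Let $N = \lceil 1/\varepsilon \rceil \le 1 + 1/\ln(1+\varepsilon)$ and
$\gamma = 1 + 1/N \le 1 + \varepsilon$. Run through all $q \in \Q^n$ with
at most $k$ nonzero entries, each taken from
$\{1,\gamma^{-1},\ldots,\gamma^{-KN}\}$, and output the first solution
found for a system $\LP(Cq,\gamma Cq)$. The number of systems and their
bit lengths are polynomial in $\mathcal{L}$ and $N$. Any solution satisfies
\[
  s(x,y) \ \le \ \gamma \, x^TCq \ \le \ \gamma \, x^TCy
  \ \le \ (1+\varepsilon) \, x^TCy \, ,
\]
that is, $\ell(x,y) \le (1 - (1+\varepsilon)^{-1}) \, s(x,y)$.

Now take $(\overline{x},\overline{y})$ and $p$ from Lemma~\ref{le:size}.
Since $\gamma^N \ge 2$, we have $\gamma^{-KN} \le 2^{-K}$. Rounding the
nonzero entries of $p$ down to powers of $\gamma$ therefore gives a vector
$q$ on the list with $q \le p \le \gamma q$. As $C$ is nonnegative, it
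follows that $Cq \le C\overline{y} \le \gamma Cq$, and
Lemma~\ref{le:lp} shows that the system for this $q$ has a solution.
\end{proof}

\begin{rem}
A well-known example shows that the hypothesis of
Theorem~\ref{th:relative} is strictly weaker than that of \cite{kt}. The
nonnegative $d \times d$-matrix with entries $(i-j)^2$ has rank at most~3,
and its columns have $d$ different supports. In a sum of $r$ nonnegative
matrices of rank~1, the columns have at most $2^r$ different supports.
So every nonnegative decomposition of this matrix has at least
$\log_2 d$ terms.
\end{rem}

\end{document}
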